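\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The Mumford--Shah and total variation functionals\\ as priors in statistical inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mumford--Shah and total variation reconstructions are commonly interpreted as maximum a posteriori (MAP) estimates. We determine when this interpretation is correct for some prior on the Sobolev space $H^{-s}(\T^d)$, $s\ge0$. For total variation such a prior exists if and only if $s>d-1$. For the Mumford--Shah functional with a pointwise bound it exists if and only if $d=1$ or $s>(d-1)/2$. In particular, for images neither functional is the Onsager--Machlup functional of any probability measure on $L^2$.

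Above these thresholds we give an explicit prior whose MAP and conditional mean estimates both converge under one sequence of discretizations. For total variation this prior is log-concave. We also construct Mumford--Shah priors on $L^2(\T)$, and priors for both functionals on Besov spaces of integrable functions in every dimension.
\end{abstract}

\section{Introduction}

This paper asks whether the two standard edge-preserving regularization methods remain Bayesian methods when the discretization is removed. Let a function $u$ on the torus $\T^d=\R^d/\mathbb Z^d$ be observed through
\[
m=A(u)+e,
\]
where $A$ is a known forward map and $e$ is Gaussian noise. Both methods solve a problem
\begin{equation}\label{eq:min}
\min_u\big(J(u)+\norm{A(u)-m}^2\big).
\end{equation}
The penalty $J$ is either the total variation \cite{ROF} or the Mumford--Shah functional \cite{MS},
\[
TV(u)=|Du|(\T^d),\qquad MS(u)=\int_{\T^d}|\nabla u|^2\,dt+\Hd(S_u),
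\]
where $S_u$ is the set of jumps of $u$.

On a fixed grid, a solution of \eqref{eq:min} is the \emph{maximum a posteriori} (MAP) estimate for the prior density $c\,e^{-J}$. Refining the grid causes trouble. Lassas and Siltanen \cite{LS} proved that for discrete total variation priors an edge-preserving limit of the MAP estimates and a limit of the \emph{conditional mean} (CM) estimates require different scalings. Helin and Lassas \cite{HL} obtained one-dimensional Mumford--Shah minimizers as limits of MAP estimates in a hierarchical Gaussian model, and met the same conflict. In the scaling that produces these minimizers their priors collapse to a point. In the scaling where the priors have a nondegenerate limit \cite{Helin}, the MAP estimates diverge.

These theorems concern particular models. They leave open whether some other prior does what $c\,e^{-J}$ is meant to do. On a Banach space $X$, MAP estimates are defined through the masses of small balls $B_r(u)$. The substitute for the statement that $\mu$ has density $c\,e^{-J}$ is
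\begin{equation}\label{eq:OM}
\lim_{r\to0}\frac{\mu(B_r(u))}{\mu(B_r(v))}=e^{J(v)-J(u)}\qquad\text{whenever }J(u),J(v)<\infty ,
\end{equation}
and $J$ is then called the \emph{Onsager--Machlup functional} of $\mu$. We ask whether \eqref{eq:OM} holds for any probability measure $\mu$ at all. Write $MS_b$ for $MS$ with the constraint $|u|\le b$, where $0<b<\infty$. Our answers are as follows.
\begin{itemize}
\item[(a)] On $H^{-s}(\T^d)$, $s\ge0$, a prior for $TV$ exists if and only if $s>d-1$. A prior for $MS_b$ exists if and only if $d=1$ or $s>(d-1)/2$. The same conditions decide whether there is a prior whose MAP estimates are the solutions of \eqref{eq:min} for all forward maps.
\item[(b)] On $L^p(\T^d)$, $1\le p\le2$, there is no prior for $TV$, and none for $MS$ if $d\ge2$. For $d\ge2$, even the classical Mumford--Shah problem with $A=I$ and data in $L^2$ is not MAP estimation for any prior on $L^2$.
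\item[(c)] For $s>d-1$ and $s>(d-1)/2$, respectively, the prior has an explicit density with respect to a Gaussian measure. It has discretizations for which the posteriors and the CM estimates converge, while the MAP estimates approach the solutions of \eqref{eq:min}. For $TV$ it is log-concave.
\item[(d)] For signals, $MS$ has a prior on $L^2(\T)$ which is a mixture of Gaussian measures. In every dimension, $TV$ and $MS_b$ have priors on integrable functions if the balls are those of the Haar norm of $B^\sigma_{1,\infty}$, $0<\sigma<1$.
\end{itemize}
The negative results assume nothing about the prior. Their mechanism is simple. A small ball can be shifted without much change of mass only in directions in which the measure inside the ball is spread out, and the total spread is limited by the radius. Narrow spikes are cheap for $TV$, and for $MS$ when $d\ge 2$, and they provide too many independent directions. Result (c) shows that the conflict between MAP and CM estimates in \cite{LS,HL} can nevertheless be avoided. The scope of the results is discussed in Remarks \ref{rem:samples} and \ref{rem:scope}.

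We close with the relation to earlier work. Strong and weak MAP estimates in infinite dimensions were introduced in \cite{DLSV} and \cite{HB}; see \cite{AKLS} for their stability. They have been identified with minimizers for Gaussian priors \cite{DLSV,Lambley}. The same is proved in \cite{ABDH} for the discretization invariant Besov priors of \cite{LSS}. This is the closest positive result, but its penalty is a weighted sum of wavelet coefficients and not the total variation. The TV--Gaussian prior \cite{YHL} adds to $TV$ a Cameron--Martin norm which is infinite on functions with jumps. The priors of \cite{DS} allow jumps along interfaces described by finitely many parameters. In \cite{Dunbar} the perimeter appears as a $\Gamma$-limit along a family of priors, as $MS$ does in \cite{HL}. For discrete Gaussian priors, continuum limits of posteriors and MAP estimates are studied in \cite{Katsevich}. The dependence of Onsager--Machlup functionals on the metric is examined in \cite{Selk}. We know of no earlier prior satisfying \eqref{eq:OM} for $TV$ or $MS$, and of no result excluding one.

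Two of our tools have precedents. The use of Baire's theorem is modelled on the theory of admissible translations of measures \cite[Ch.~5]{Bog2}. Replacing a penalty by an inf-convolution is familiar from finite-dimensional Bayesian imaging \cite{DMP}.

Section \ref{sec:def} contains the definitions and the explicit prior, and Section \ref{sec:main} the statements. Section \ref{sec:map} relates small balls to problem \eqref{eq:min}. The negative results are proved in Section \ref{sec:neg} and the positive ones in Sections \ref{sec:pos} and \ref{sec:fun}. Three elementary estimates are collected in the appendix.

\section{Definitions}\label{sec:def}

Throughout, $X$ is a separable real Banach space with norm $\norm\cdot$ and open balls $B_r(x)$. A \emph{prior} is a Borel probability measure on $X$. A \emph{penalty} is a lower semicontinuous function $J:X\to[0,\infty]$ with $\dom J=\{J<\infty\}\neq\emptyset$. The Sobolev norms are $\norm{u}_{H^a}=\norm{(I-\Delta)^{a/2}u}_{L^2}$. The constants $c,C>0$ may change from line to line, and $\asymp$ means equality up to such constants.

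\subsection{Bayesian estimates}

A \emph{forward map} is a uniformly continuous map $A$ from $X$ to a Hilbert space $Y$, for instance a bounded linear operator. For a datum $m\in Y$ put $\Phi(u)=\norm{A(u)-m}_Y^2$. The posterior of a prior $\mu$ is the probability measure $\mu^m$ proportional to $e^{-\Phi}\mu$, and the CM estimate is its mean. A point $u\in\supp\mu$ is a \emph{strong}, respectively \emph{weak}, \emph{MAP estimate} if
\[
\lim_{r\to0}\frac{\sup_{x\in X}\mu^m(B_r(x))}{\mu^m(B_r(u))}=1,\qquad\text{respectively}\qquad
\limsup_{r\to0}\frac{\mu^m(B_r(x))}{\mu^m(B_r(u))}\le1\ \text{ for all }x\in X.
\]
The first notion is that of \cite{DLSV}. The second is that of \cite{HB} with all translations allowed, as in \cite{AKLS}. The first implies the second.

We call $J$ the Onsager--Machlup functional of $\mu$ if $\dom J\subset\supp\mu$ and \eqref{eq:OM} holds. Our priors have a stronger property. For $\beta>0$ define the lower semicontinuous function
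\[
G_\beta(x)=\sup\{e^{-J(u)}:u\in B_\beta(x)\}\in[0,1].
\]

\begin{definition}
A prior $\mu$ \emph{represents} the penalty $J$ if there are positive functions $\varphi(r)$ and $\beta(r)$, with $\beta(r)\to0$ as $r\to0$, such that
\begin{align}
&\liminf_{r\to0}\mu(B_r(u))/\varphi(r)\ge e^{-J(u)}&&\text{for all }u\in\dom J,\label{R1}\\
&\mu(B_r(x))\le\varphi(r)\big(G_{\beta(r)}(x)+\beta(r)\big)&&\text{for all small $r$ and all }x\in X.\label{R2}
\end{align}
\end{definition}

\subsection{The total variation and Mumford--Shah functionals}

For a distribution $u$ let $TV(u)=\sup\{\langle u,\operatorname{div}g\rangle: g\in C^\infty(\T^d;\R^d),\ |g|\le1\}$. This is finite exactly on $BV(\T^d)$ and is lower semicontinuous under convergence of distributions. For $0<b\le\infty$ let
\[
MS_b(u)=\int_{\T^d}|\nabla u|^2\,dt+\Hd(S_u)\qquad\text{if }u\in GSBV\cap L^1\text{ and }|u|\le b\text{ a.e.},
\]
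and $MS_b(u)=\infty$ otherwise. Thus $MS=MS_\infty$. We refer to \cite{AFP} for the spaces $BV$, $SBV$ and $GSBV$.

Ambrosio's theorem \cite[Thms.~4.7, 4.8]{AFP} states that, for $b<\infty$, a sequence on which $MS_b$ is bounded has a subsequence converging in $L^1$ to a function in $SBV$, and that both terms of $MS_b$ are lower semicontinuous along it. Hence the sublevel sets of $MS_b$ are compact in $L^2$, and $MS_b$ is a penalty on each space used below. By truncation, $MS_\infty$ is lower semicontinuous in $L^1$.

We need two inclusions:
\begin{equation}\label{eq:emb}
BV\subset H^a\ \text{ for }a<1-\tfrac d2,\qquad BV\cap L^\infty\subset H^a\ \text{ for }a<\tfrac12 .
\end{equation}
The first holds because $Du$ has bounded Fourier coefficients. The second follows from $\norm{u(\cdot+t)-u}_{L^2}^2\le2|t|\norm u_\infty TV(u)$. Note that $\dom MS_b\subset BV\cap L^\infty$ if $b<\infty$ or $d=1$.

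\subsection{An explicit prior}\label{sec:prior}

Let $X$ be an infinite-dimensional Hilbert space. Divide an orthonormal basis into consecutive blocks of lengths $2^l$, $l\ge1$, and let $Q_l$ be the orthogonal projection onto the $l$th block. Put $P_j=Q_1+\dots+Q_j$ and $P_0=0$. The rank of $P_j$ is $N_j=2^{j+1}-2$. Fix $\alpha>1$ and let $\gamma$ be the centered Gaussian measure with the trace class covariance $\sum_l2^{-\alpha l}Q_l$. Its Cameron--Martin space $H$ has the norm
\[
|x|^2=\sum_{l\ge1}2^{\alpha l}\norm{Q_lx}^2 .
\]
Given a penalty $J$, define for $j\ge0$
\[
J_j(x)=\inf_{u\in X}\big(J(u)+j\norm{x-u}\big),\qquad W_j(x)=\tfrac12|P_jx|^2-\tfrac14N_j .
\]
The functions $J_j$ are nonnegative and $j$-Lipschitz, and they increase with $j$. The prior is
\begin{equation}\label{eq:prior}
\mu(dx)=Z^{-1}e^{-\Psi(x)}\gamma(dx),\qquad\Psi=\sup_{j\ge0}\,(J_j-W_j).
\end{equation}
To see that it is well defined, note that under $\gamma$ the variables $|Q_lx|^2$ are independent and $\chi^2$-distributed with $2^l$ degrees of freedom. The Chernoff bounds give
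\begin{equation}\label{eq:chi}
\Pro(\chi^2_N\le\tfrac34N)\le e^{-cN},\qquad\Pro(\chi_N^2\ge KN)\le e^{-(K-2)N/4}.
\end{equation}
So for $\gamma$-almost every $x$ we have $W_j(x)\ge N_j/8$ for all large $j$, whereas $J_j(x)=O(j)$. Therefore $0\le\Psi<\infty$ almost surely.

For the discretization let $X_n=\Ran P_n$, let $\gamma_n$ be the image of $\gamma$ under $P_n$, and put
\[
\mu_n=Z_n^{-1}e^{-\Psi_n}\gamma_n,\qquad \Psi_n=\max_{0\le j\le n}(J_j-W_j).
\]
The Lebesgue density of $\mu_n$ on $X_n$ is proportional to $e^{-F_n}$, where
\begin{equation}\label{eq:Fn}
F_n(x)=\max_{0\le j\le n}\Big(J_j(x)+\tfrac12|x-P_jx|^2-\tfrac14(N_n-N_j)\Big).
\end{equation}
A discrete MAP estimate $u_n^{MAP}$ is a minimizer of the continuous and coercive function $F_n+\Phi$ on $X_n$. The mean of $\mu_n^m$ is denoted by $u_n^{CM}$.

The purpose of the maximum in \eqref{eq:Fn} is the following. At a typical sample it is attained for bounded $j$, which makes the measures converge. At the projection of a fixed element of $H$ it is eventually attained for $j=n$, where only the penalty remains.

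\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X=H^{-s}(\T^d)$ with $d\ge1$ and $s\ge0$. Let $J=TV$, or $J=MS_b$ with $b<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $J$ is the Onsager--Machlup functional of some prior on $X$.
\item[(ii)] There is a prior on $X$ such that, for all forward maps and data, every minimizer of $J+\Phi$ is a weak MAP estimate.
\item[(iii)] There is a prior on $X$ such that, for all forward maps and data, the strong MAP estimates, the weak MAP estimates and the minimizers of $J+\Phi$ coincide.
\item[(iv)] In the case $J=TV$, $s>d-1$. In the case $J=MS_b$, $d=1$ or $s>(d-1)/2$.
\end{itemize}
\end{theorem}

The negative half extends to other norms and penalties.

\begin{theorem}\label{thm:neg}
Statements (i) and (ii) of Theorem \ref{thm:main} are false in each of the following cases.
\begin{itemize}
\item[(a)] $X=L^p(\T^d)$ with $1\le p\le2$, and either $J=TV$, or $d\ge2$ and $J=MS_b$ with $b\le\infty$.
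\item[(b)] $X=L^2(\T^d)$ with $d\ge2$, and $J$ is any penalty which is finite on a nonempty open subset of $C^1(\T^d)$.
\end{itemize}
Moreover, if $d\ge2$, $X=L^2(\T^d)$ and $J=MS_\infty$, then (ii) is false even when it is required only for $A=I$.
\end{theorem}

The positive half follows from the next two theorems. We show in Lemma \ref{lem:map} that a prior representing $J$ has the properties in (i) and (iii).

\begin{theorem}\label{thm:pos}
In the setting of Section \ref{sec:prior} assume that $\dom J\subset H$. Then the following hold for every forward map and datum.
\begin{itemize}
\item[(i)] The prior \eqref{eq:prior} represents $J$.
\item[(ii)] We have $\mu_n\to\mu$ and $\mu_n^m\to\mu^m$ weakly, and $u_n^{CM}$ converges in $X$ to the mean of $\mu^m$.
\item[(iii)] There is a minimizing sequence $v_n$ of $J+\Phi$ with $\norm{u_n^{MAP}-v_n}\le C/n$. Every cluster point of $u_n^{MAP}$ minimizes $J+\Phi$ and is a strong MAP estimate for $\mu$.
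\item[(iv)] If $J$ is convex, then $\mu_n$ and $\mu$ are log-concave.
\end{itemize}
On $X=H^{-s}(\T^d)$ the basis and $\alpha$ can be chosen so that the assumption holds for $TV$ if $s>d-1$, and for $MS_b$, $b<\infty$, if $s>(d-1)/2$.
\end{theorem}

In these two examples, minimizing sequences are precompact for $MS_b$, and also for $TV$ if $A$ is linear and $A\one\ne0$. The discrete MAP estimates then converge along a subsequence. For the setting of \cite{HL}, which has no pointwise bound, see Remark \ref{rem:HL}.

The last theorem gives priors on spaces of functions. Let $E_l$ denote averaging over the dyadic cubes of side $2^{-l}$, and put $\Delta_0=E_0$ and $\Delta_l=E_l-E_{l-1}$. For $0<\sigma<1$ define
\[
\mathcal B^\sigma=\big\{u\in L^1(\T^d):2^{\sigma l}\norm{\Delta_lu}_{L^1}\to0\big\},\qquad\norm u=\max_{l\ge0}2^{\sigma l}\norm{\Delta_lu}_{L^1}.
\]
This is the closure of the dyadic step functions in $B^\sigma_{1,\infty}$. It embeds continuously into $L^1$. It contains $BV$, because the Poincar\'e inequality gives $\norm{\Delta_lu}_{L^1}\le C2^{-l}TV(u)$ for $l\ge1$.

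\begin{theorem}\label{thm:fun}
\begin{itemize}
\item[(i)] For every $b\le\infty$ the penalty $MS_b$ is represented on $L^2(\T)$ by a mixture of Gaussian measures.
\item[(ii)] For all $d\ge1$ and $0<\sigma<1$ the penalties $TV$ and $MS_b$, $b<\infty$, are represented by priors on $\mathcal B^\sigma$.
\end{itemize}
\end{theorem}

\section{MAP estimates and the minimization problem}\label{sec:map}

\begin{lemma}\label{lem:map}
If $\mu$ represents $J$, then $J$ is the Onsager--Machlup functional of $\mu$. For all forward maps and data, the strong MAP estimates, the weak MAP estimates and the minimizers of $J+\Phi$ coincide.
\end{lemma}

\begin{proof}
Since $J$ is lower semicontinuous, $G_\beta(x)\to e^{-J(x)}$ as $\beta\to0$. Hence $\mu(B_r(x))/\varphi(r)\to e^{-J(x)}$ for every $x\in X$, which gives \eqref{eq:OM}.

The function $e^{-\Phi}\le1$ is uniformly continuous; let $\omega$ be its modulus of continuity. Put $I_r(x)=\varphi(r)^{-1}\int_{B_r(x)}e^{-\Phi}d\mu$ and $M=\sup e^{-J-\Phi}>0$. Then $I_r(x)\to e^{-J(x)-\Phi(x)}$ for every $x$, and \eqref{R2} gives
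\[
\sup_xI_r(x)\le M+\omega(r+\beta(r))+\beta(r).
\]
Thus $\sup_xI_r(x)\to M$, and every minimizer is a strong, hence a weak, MAP estimate. If $u$ is not a minimizer, then $\lim I_r(x)>\lim I_r(u)$ for some $x$, so $u$ is not a weak MAP estimate.
\end{proof}

For the negative results we use only a weak consequence of \eqref{eq:OM}. Call $\mu$ \emph{balanced} on a set $O\subset X$ if $O\subset\supp\mu$ and
\[
\limsup_{r\to0}\frac{\mu(B_r(v))}{\mu(B_r(u))}<\infty\qquad\text{for all }u,v\in O.
\]

\begin{lemma}\label{lem:bal}
If each point of $O$ is a weak MAP estimate for some forward map and datum, then $\mu$ is balanced on $O$. For any penalty $J$, a prior as in (i) or (ii) of Theorem \ref{thm:main} is balanced on $\dom J$.
\end{lemma}

\begin{proof}
If $u$ is a weak MAP estimate, the upper limit above is at most $e^{\Phi(v)-\Phi(u)}$, by continuity of $\Phi$. This proves the first claim. The second is clear in case (i).

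For case (ii) it suffices to show that each $u\in\dom J$ is a minimizer for some forward map. The function $\omega_0(t)=J(u)-\inf_{\norm{x-u}\le t}J(x)$ is nonnegative, nondecreasing and bounded, and it tends to zero as $t\to0$. The function $\omega(t)=\int_1^2\omega_0(t\tau)\,d\tau$ has the same properties, is continuous, and satisfies $\omega\ge\omega_0$. So $A(x)=\omega(\norm{x-u})^{1/2}$ is a forward map into $\R$. With $m=0$, the point $u$ minimizes $J+\Phi$.
\end{proof}

\section{Non-existence of priors}\label{sec:neg}

In this section either $X$ is a Hilbert space and $p=2$, or $X=L^p$ with $1\le p\le2$. The parallelogram law and Clarkson's inequality, respectively, give
\begin{equation}\label{eq:clarkson}
\norm{x+h}^p+\norm{x-h}^p\le2\norm x^p+2\norm h^p.
\end{equation}
A sequence of random vectors $h_N\in X$, each taking finitely many values, is called \emph{diffuse} if there are positive numbers $\epsilon_N\to0$ and a constant $K$ such that
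\begin{equation}\label{eq:diffuse}
\epsilon_N\le\norm{h_N}\le K\epsilon_N,\qquad
\Pro\big(\norm{x-h_N}^p<\norm x^p+\tfrac12\epsilon_N^p\big)\le K\norm x^p\quad\text{for all }x\in X.
\end{equation}
In a Hilbert space the event in \eqref{eq:diffuse} forces $\langle x,h_N\rangle>\epsilon_N^2/4$. By Chebyshev's inequality, the second condition then follows from
\begin{equation}\label{eq:diffuseH}
\E\langle x,h_N\rangle^2\le C\epsilon_N^4\norm x^2 .
\end{equation}

\begin{theorem}\label{thm:baire}
Let $O\subset X$ be a nonempty set with a topology in which it is a Baire space and its inclusion into $X$ is continuous. Suppose that for every nonempty open set $O'\subset O$ there are $u\in O'$ and a diffuse sequence $h_N$ such that $u+h_N$ and $u+2h_N$ take their values in $O'$. Then no prior is balanced on $O$.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is balanced on $O$. For $t>0$ consider the continuous function
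\[
g_t(u)=\int_Xe^{-\norm{x-u}^p/t}\mu(dx)=\int_0^\infty\mu(B_r(u))\,\frac{pr^{p-1}}t\,e^{-r^p/t}\,dr .
\]
For fixed $u,v\in O$ the ratio $\mu(B_r(v))/\mu(B_r(u))$ is bounded over all $r>0$. Hence $g_t(v)/g_t(u)$ is bounded over all $t>0$. Fix $u_*\in O$. The closed sets
\[
\{u\in O: k^{-1}\le g_t(u)/g_t(u_*)\le k\text{ for all }t>0\},\qquad k=1,2,\dots,
\]
cover $O$, so one of them has interior points. We obtain a nonempty open set $O'$ and $M\ge1$ such that
\begin{equation}\label{eq:uniform}
g_t(v)\le Mg_t(v')\qquad\text{for all }v,v'\in O',\ t>0 .
\end{equation}

Take $u$ and $h_N$ from the hypothesis. After a translation we may assume $u=0$. Define $R>0$ by $e^{-R/2}=1/(2M)$, put $t=\epsilon_N^p/R$, and set
\[
\nu_t(dx)=g_t(0)^{-1}e^{-\norm x^p/t}\mu(dx),\qquad Z_h(x)=\exp\frac{\norm x^p-\norm{x-h}^p}t .
\]
Then $\nu_t$ is a probability measure and $\int Z_h\,d\nu_t=g_t(h)/g_t(0)$. Inequality \eqref{eq:clarkson}, with $x-h$ in place of $x$, gives $Z_h^2\le e^{2\norm h^p/t}Z_{2h}$. By \eqref{eq:uniform},
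\[
\E\int Z_{h_N}\,d\nu_t\ge\frac1M,\qquad\E\int Z_{h_N}^2\,d\nu_t\le Me^{2K^pR}.
\]
Outside the event in \eqref{eq:diffuse} we have $Z_{h_N}(x)\le e^{-R/2}$. The Cauchy--Schwarz inequality therefore yields
\[
\frac1M\le\frac1{2M}+\Big(Me^{2K^pR}\int\min(1,K\norm x^p)\,\nu_t(dx)\Big)^{1/2}.
\]
For every $\rho>0$ we have $\nu_t(\norm x\ge2\rho)\le e^{-\rho^p/t}/\mu(B_\rho(0))$. Since $t\to0$ as $N\to\infty$, the last integral tends to zero. This is a contradiction.
\end{proof}

For the Mumford--Shah functional we use the Baire space
\[
O_b=\{u\in SBV:\ \nabla u=0,\ \Hd(S_u)<\infty,\ \norm u_\infty<b\}\subset\dom MS_b
\]
with the metric $\norm{u-v}_\infty+\Hd(S_{u-v})$. It is a Baire space because it is open in $O_\infty$, and $O_\infty$ is complete. Indeed, a Cauchy sequence $u_n$ converges in $L^\infty$ to some $u$. Ambrosio's theorem gives $u\in O_\infty$ and $\Hd(S_{u-u_n})\le\liminf_k\Hd(S_{u_k-u_n})$, which tends to zero as $n\to\infty$.

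\begin{proof}[Proof that (i) and (ii) each imply (iv) in Theorem \ref{thm:main}]
Suppose that (iv) fails. By Lemma \ref{lem:bal} it suffices to apply Theorem \ref{thm:baire} to a subset $O$ of $\dom J$. We use the $N^d$ disjointly supported bumps $\psi_{N,i}$ of Lemma \ref{lem:bumps}. Let $I$ be a uniformly distributed set of $k$ indices, and put
\begin{equation}\label{eq:hN}
h_N=a\sum_{i\in I}\pm\psi_{N,i}
\end{equation}
with independent symmetric signs. By that lemma, the first condition in \eqref{eq:diffuse} holds with $\epsilon_N^2=ca^2kN^{-d-2s}$, and
\[
\E\langle x,h_N\rangle^2=a^2kN^{-d}\sum_i\langle x,\psi_{N,i}\rangle^2\le C\epsilon_N^2N^{-d}\norm x^2 .
\]
By \eqref{eq:diffuseH}, the sequence $h_N$ is diffuse provided that
\begin{equation}\label{eq:count}
\epsilon_N\to0\qquad\text{and}\qquad\inf_NN^d\epsilon_N^2>0 .
\end{equation}
Below, $\eta\in(0,1)$ is fixed and $N$ is large.

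Let $J=TV$ and $s\le d-1$. Take $O=BV\cap X$ with the sum of the two norms, $k=1$ and $a=\eta N^s$. Then $\epsilon_N^2\asymp\eta^2N^{-d}$ and $\norm{h_N}_{BV}\le C\eta N^{s+1-d}\le C\eta$.

Let $J=MS_b$, $d\ge2$ and $s\le(d-1)/2$. Take $O=O_b$, piecewise constant bumps, $a=\eta$ and $k=\lceil\eta N^{d-1}\rceil$. Since $d\ge2$, we have $k\le2\eta N^{d-1}$. Then $\epsilon_N^2\asymp\eta^3N^{-1-2s}$ and $\norm{h_N}_\infty+\Hd(S_{h_N})\le C\eta$.

In both cases \eqref{eq:count} holds. Given an open set $O'\subset O$ and $u\in O'$, the points $u+h_N$ and $u+2h_N$ lie in $O'$ if $\eta$ is small enough. So Theorem \ref{thm:baire} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We again combine Lemma \ref{lem:bal} and Theorem \ref{thm:baire}.

(a) Take $O=BV\cap L^\infty$ for $TV$ and $O=O_b$ for $MS_b$. Let $Q$ be uniformly distributed among the $N^d$ grid cubes of side $1/N$. Put $h_N=\eta\one_Q$ and $\epsilon_N=\norm{h_N}=\eta N^{-d/p}$. If $\norm x_{L^p(Q)}\le\epsilon_N/8$, then
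\[
\norm{x-h_N}^p-\norm x^p\ge\big((7/8)^p-(1/8)^p\big)\epsilon_N^p\ge\tfrac12\epsilon_N^p .
\]
By Markov's inequality, $\Pro(\norm x_{L^p(Q)}>\epsilon_N/8)\le(8/\eta)^p\norm x^p$. So $h_N$ is diffuse. Since $TV(h_N)=2d\eta N^{1-d}$ and $\Hd(S_{h_N})=2dN^{1-d}$, it is small in $O$ when $\eta$ is small and $N$ is large.

(b) Let $O$ be the given open subset of $C^1$. Use \eqref{eq:hN} with $s=0$, smooth bumps, $k=N^d$ and $a=\eta/N$. Then $\norm{h_N}_{C^1}\le C\eta$ and $\epsilon_N^2\asymp\eta^2N^{-2}$, so \eqref{eq:count} holds for $d\ge2$.

For the last assertion, choose balls $D_i\subset\T^d$ of radii $\rho_i=c2^{-i}$ which converge to a point and whose doubles are disjoint. Let
\[
O=\Big\{m=\sum_ia_i\one_{D_i}\in L^2:\ a_i\ge(12d/\rho_i)^{1/2}\text{ for all }i\Big\}.
\]
This set is closed in $L^2$, and it is nonempty because $d\ge2$. Let $h_N=N^{-1/2}|D_i|^{-1/2}\one_{D_i}$ with $i$ uniform in $\{1,\dots,N\}$. Then $O+h_N\subset O$, and Bessel's inequality gives \eqref{eq:diffuseH} with $\epsilon_N=N^{-1/2}$. Thus no prior is balanced on $O$.

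It remains to check that each $m\in O$ minimizes $MS(v)+\norm{v-m}^2_{L^2}$. Results of this kind are known from the calibration method \cite{ABD}; here slicing suffices. Fix $i$, and write $\rho=\rho_i$, $a=a_i$ and $\delta=\rho/(2d)$. Along a ray from the center of $D_i$, let $v$ be piecewise $H^1$ on $I=(\rho-\delta,\rho+\delta)$. We claim that
\begin{equation}\label{eq:slice}
\int_I\big(|v'|^2+|v-m|^2\big)r^{d-1}dr+\sum_{r\in S_v\cap I}r^{d-1}\ge\rho^{d-1}.
\end{equation}
This is clear if $v$ jumps in $[\rho,\rho+\delta)$. Otherwise let $\tau\in(0,\delta]$ be maximal such that $v$ has no jump in $I'=(\rho-\tau,\rho+\tau)$. For $0<t<\tau$,
\[
\tfrac13a^2\le|v(\rho-t)-a|^2+|v(\rho+t)|^2+2\tau\int_{I'}|v'|^2 .
\]
Integrate in $t$ and use $r^{d-1}\ge\rho^{d-1}/2$ on $I$. The integral in \eqref{eq:slice} is then at least $\rho^{d-1}a^2\tau/6\ge\rho^{d-1}\tau/\delta$. This proves the claim if $\tau=\delta$. If $\tau<\delta$, the jump at $\rho-\tau$ contributes a further $(\rho-\tau)^{d-1}\ge\rho^{d-1}(1-\tau/\delta)$.

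Now let $MS(v)<\infty$. Integrate \eqref{eq:slice} over all directions and sum over $i$. Slicing in polar coordinates and the area formula \cite[\S3.11, \S4.5]{AFP} give
\[
MS(v)+\norm{v-m}_{L^2}^2\ge\sum_i\Hd(\partial D_i)=MS(m).\qedhere
\]
\end{proof}

\section{Convergence proofs for the explicit prior}\label{sec:pos}

Here we prove Theorem \ref{thm:pos}, using the notation of Section \ref{sec:prior}.

\subsection{The limit $r\to0$}

Put
\[
\Theta=\sup_{j\ge0}(-W_j)\ge0,\qquad\varphi(r)=\int_{B_r(0)}e^{-\Theta}d\gamma .
\]
For small $r$ let $L=L(r)$ be the largest integer with $2^{(\alpha-1)L}r^2\le\frac14$. Then $L\to\infty$ and $Lr\to0$ as $r\to0$. For $w\in B_r(0)$ and $1\le l\le L$ we have
\begin{equation}\label{eq:low}
|Q_lw|^2\le\tfrac142^l,\qquad W_l(w)\le W_{l-1}(w)-\tfrac182^l .
\end{equation}

\begin{lemma}\label{lem:upper}
For all $x\in X$ we have $\int_{B_r(x)}e^{-\Psi}d\gamma\le\varphi(r)\,e^{Lr-J_L(x)}$.
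\end{lemma}

\begin{proof}
Let $\Theta'=\sup_{j\ge L}(-W_j)$. By \eqref{eq:low}, $\Theta'=\Theta$ on $B_r(0)$. Since $J_j$ increases with $j$, we have $\Psi\ge J_L+\Theta'\ge J_L(x)-Lr+\Theta'$ on $B_r(x)$. It remains to prove an inequality of Anderson type, namely that $\int_{B_r(x)}e^{-\Theta'}d\gamma$ is largest for $x=0$.

For $n\ge L$, the Lebesgue density of $\exp(\min_{L\le j\le n}W_j)\gamma_n$ is a multiple of
\[
\exp\Big(-\max_{L\le j\le n}\big(\tfrac12|y-P_jy|^2+\tfrac14N_j\big)\Big),
\]
which is even and log-concave. By Pr\'ekopa's theorem \cite{Prekopa}, integrating out variables preserves log-concavity. Hence the function
\[
x\mapsto\int\one_{\{\norm{P_n(y-x)}\le\rho\}}\exp\Big(\min_{L\le j\le n}W_j(y)\Big)\gamma(dy)
\]
is even and log-concave, so it is largest at $0$. The integrands are bounded and decrease with $n$. Let $n\to\infty$ and then $\rho\uparrow r$.
\end{proof}

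\begin{lemma}\label{lem:lower}
For every $h\in\dom J$ we have $\liminf_{r\to0}\varphi(r)^{-1}\int_{B_r(h)}e^{-\Psi}d\gamma\ge e^{-J(h)}$.
\end{lemma}

\begin{proof}
Since $h\in H$, the series $T_j(w)=\sum_{l>j}\langle Q_lh,Q_lw\rangle_H$ converge $\gamma$-almost surely. The Cameron--Martin formula \cite{Bog} gives
\[
\int_{B_r(h)}e^{-\Psi}d\gamma=\int_{B_r(0)}\exp\big(-\Psi(h+w)-T_0(w)-\tfrac12|h|^2\big)\gamma(dw).
\]
Here $W_j(h+w)=W_j(w)+T_0(w)-T_j(w)+\frac12|P_jh|^2$ and $J_j(h+w)\le J(h)+jr$. Therefore
\begin{equation}\label{eq:CM}
\frac1{\varphi(r)}\int_{B_r(h)}e^{-\Psi}d\gamma\ge e^{-J(h)}\int\exp\Big(\Theta-\sup_{j\ge0}\Lambda_j\Big)\,d\Pro_r,
\end{equation}
where
\[
\Lambda_j=jr-W_j+T_j+\tfrac12|h-P_jh|^2,\qquad\Pro_r=\varphi(r)^{-1}\one_{B_r(0)}e^{-\Theta}\gamma .
\]
Fix $\delta>0$. It suffices to show that $\sup_j\Lambda_j\le\Theta+2\delta$ with $\Pro_r$-probability tending to one.

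By Lemma \ref{lem:phi}, $\Pro_r\le\exp(C2^L)\gamma$. Let $\Omega_r$ be the event that $|Q_lw|^2\le K2^l$ for all $l$ and $W_j(w)\ge j$ for all $j\ge2L$. By \eqref{eq:low} and \eqref{eq:chi},
\[
1-\Pro_r(\Omega_r)\le e^{C2^L}\Big(\sum_{l>L}e^{-(K-2)2^l/4}+\sum_{j\ge2L}e^{-cN_j}\Big),
\]
and this tends to zero if the constant $K$ is large enough.

The density of $\Pro_r$ with respect to $\gamma$ and the event $\Omega_r$ depend only on the norms $|Q_lw|$. Given these norms, the vectors $Q_lw$ are therefore independent and uniformly distributed on spheres. The terms $\langle Q_lh,Q_lw\rangle_H$ are then independent and centered. On $\Omega_r$ their variances are $2^{-l}|Q_lh|^2|Q_lw|^2\le K|Q_lh|^2$. Kolmogorov's maximal inequality gives
\[
\Pro_r\Big(\Omega_r\cap\Big\{\sup_{j\ge i}|T_j|>t\Big\}\Big)\le4Kt^{-2}|h-P_ih|^2 .
\]
Apply this with $(i,t)=(0,L)$ and $(i,t)=(L,\delta)$. With probability tending to one, $\Omega_r$ occurs, $|T_j|\le L$ for all $j$, and $|T_j|\le\delta$ for $j\ge L$.

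On this event we distinguish three ranges of $j$. For $j<L$, \eqref{eq:low} gives $-W_j\le\Theta-2^L/8$, so
\[
\Lambda_j\le\Theta-2^L/8+Lr+L+\tfrac12|h|^2 .
\]
For $L\le j<2L$ we have $\Lambda_j\le\Theta+2Lr+\delta+\frac12|h-P_Lh|^2$. For $j\ge2L$ we have $jr-W_j\le0\le\Theta$, so $\Lambda_j\le\Theta+\delta+\frac12|h-P_Lh|^2$. All three bounds are at most $\Theta+2\delta$ for small $r$.
\end{proof}

\begin{proof}[Proof of (i) and of the last assertion in Theorem \ref{thm:pos}]
By the definition of $J_L$,
\[
e^{-J_L(x)}\le G_{1/\sqrt L}(x)+e^{-\sqrt L}.
\]
Hence Lemmas \ref{lem:upper} and \ref{lem:lower} give \eqref{R2} and \eqref{R1}, with $\varphi/Z$ in place of $\varphi$.

On $H^{-s}(\T^d)$ take the normalized real Fourier basis, ordered by the size of the frequency $\xi$. In the $l$th block we have $1+|\xi|\asymp2^{l/d}$. So $H=H^a$ with $a=\alpha d/2-s$, and every $a>d/2-s$ is obtained from some $\alpha>1$. The last assertion now follows from \eqref{eq:emb}.
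\end{proof}

\subsection{The limit $n\to\infty$}

\begin{proof}[Proof of (ii)--(iv) in Theorem \ref{thm:pos}]
(ii) For $j\le n$ we have $W_j(P_nx)=W_j(x)$ and $J_j(P_nx)\le C+j(C+\norm x)$. For $\gamma$-almost every $x$, $W_j(x)\ge N_j/8$ for all large $j$. For such $x$ only a finite set of indices $j$, independent of $n$, can realize the maxima defining $\Psi_n(P_nx)$ and $\Psi(x)$. Hence $\Psi_n(P_nx)\to\Psi(x)$. Since $\Psi_n\ge0$, dominated convergence gives
\[
\int f e^{-\Psi_n}d\gamma_n=\int f(P_nx)\,e^{-\Psi_n(P_nx)}\gamma(dx)\to\int fe^{-\Psi}d\gamma
\]
for every continuous function $f$ of at most linear growth, with values in $\R$ or $X$. All claims in (ii) follow; for the CM estimates take $f(x)=xe^{-\Phi(x)}$.

(iii) By \eqref{eq:Fn}, $F_n\ge J_n$, with equality at points where $|x|^2\le2^{n-1}$. So for $u\in\dom J$ and large $n$,
\[
F_n(P_nu)=J_n(P_nu)\le J(u)+n2^{-\alpha n/2}|u| .
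\]
It follows that $\limsup_n(F_n+\Phi)(u_n^{MAP})\le\inf(J+\Phi)$. Choose $v_n$ with
\[
J(v_n)+n\norm{u_n^{MAP}-v_n}\le J_n(u_n^{MAP})+\tfrac1n\le F_n(u_n^{MAP})+\tfrac1n .
\]
Then $\norm{u_n^{MAP}-v_n}\le C/n$. Since $\Phi(u_n^{MAP})$ is bounded and $A$ is uniformly continuous, $\Phi(v_n)-\Phi(u_n^{MAP})\to0$. Hence $v_n$ is a minimizing sequence. Its cluster points are minimizers by lower semicontinuity, and strong MAP estimates by Lemma \ref{lem:map}.

(iv) If $J$ is convex, so are all $J_j$, and so is $F_n$ by \eqref{eq:Fn}. Thus $\mu_n$ is log-concave. Weak limits of log-concave measures are log-concave \cite{Borell}.
\end{proof}

\begin{remark}\label{rem:HL}
Let $d=1$ and $0<s<\frac12$. It is shown in \cite[\S4]{HL} that a sequence which is bounded in $H^{-s}$, and on which $MS$ is bounded, has a subsequence converging in $L^1$. Hence $MS$ is a penalty on $H^{-s}(\T)$, and Theorem \ref{thm:pos} applies to it without a pointwise bound. Let $A$ be linear with $\norm{Au}_{L^2}\asymp\norm u_{H^{-s}}$, such as the blurring operator $(I-\Delta)^{-s/2}$ of \cite{HL}. A subsequence of $v_n$ then converges in $L^1$ and weakly in $H^{-s}$, and its limit is a minimizer. So for the same priors $\mu_n$ the CM estimates converge in $H^{-s}$, and a subsequence of the MAP estimates converges in $H^{-1}$ to a Mumford--Shah minimizer.
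\end{remark}

\section{Priors on spaces of functions}\label{sec:fun}

The priors in Theorem \ref{thm:fun} are mixtures over a level $j$. Each level consists of a finite-dimensional measure together with a noise of size about $j^{-1/2}$. The noise removes that level from all smaller balls.

\subsection{Mixing the levels}

Put
\[
n_j=2^{dj},\qquad f_j(r)=(r^2-1/j)_+^{n_j/2},\qquad k=k(r)=\lfloor r^{-2}\rfloor .
\]

\begin{lemma}\label{lem:glue}
Let $J$ be a penalty, and let $\pi_j$, $j\ge j_0\ge3$, be Borel measures on $X$ with the following properties.
\begin{itemize}
\item[(a)] $\pi_j(X)\le j^{n_j}$.
\item[(b)] For all small $r$, we have $\pi_j(B_r(x))\le f_j(r)G_{3r}(x)+Cj^{n_j}\exp(-cn_k^2)$ for all $j$ and $x$.
\item[(c)] For each $u\in\dom J$, we have $\pi_j(B_r(u))\ge(1-o(1))f_j(r)e^{-J(u)}$ as $j\to\infty$, uniformly for $1/j+n_j^{-1/9}\le r^2\le4/j$.
\end{itemize}
Then the normalization of the finite measure $\sum_jj^{-2n_j}\pi_j$ represents $J$.
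\end{lemma}

\begin{proof}
Let $\varphi(r)=\sum_jj^{-2n_j}f_j(r)$. Since $1/(k+1)<r^2\le1/k$, the terms with $j\le k$ vanish. For $j=k+2$ we have $r^2-1/j\ge j^{-2}$, so
\begin{equation}\label{eq:phi2}
\varphi(r)\ge(k+2)^{-3n_{k+2}}\ge\exp(-Cn_k\log k).
\end{equation}
In particular $\exp(-cn_k^2)=o(\varphi(r))$, and (b) gives \eqref{R2}.

The terms of $\varphi$ with $j\ge k+3$ add up to at most $2(k+3)^{-4n_{k+2}}=o(\varphi(r))$. If $j=k+1$ and $r^2-1/j<n_j^{-1/9}$, the $j$th term is at most $n_j^{-n_j/18}\le\exp(-ckn_k)=o(\varphi(r))$. For small $r$, condition (c) applies to the one or two remaining terms. This gives \eqref{R1}.
\end{proof}

\subsection{Signals}

Let $d=1$ and $X=L^2(\T)$. A uniform mesh with $n$ cells approximates a jump with a squared error of order $1/n$, and this is just too large for (c). We therefore let the mesh depend on the coarse part of the signal.

\begin{lemma}\label{lem:mesh}
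For all large $n$ there is a Borel measure $\lambda_n$ on $X$ such that $\lambda_n(B_\rho(x))\le\rho^n$ for all $x$ and $\rho$. Moreover, for each $u\in\dom MS$ and all sufficiently large $n$,
\[
\lambda_n(B_\rho(u))\ge(1-n^{-1/4})\big(\rho^2-C_un^{-9/8}\big)_+^{n/2}\qquad\text{for }0<\rho\le1 .
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor n^{1/4}\rfloor$ and $M=\lfloor\sqrt N\rfloor$. Divide $\T$ into $N$ equal cells $I_i$, numbered cyclically. Let $V$ be the space of step functions on these cells and $\Pi$ the orthogonal projection onto $V$.

For $z\in V$ with values $z_i$, give $I_i$ the score $|z_{i+1}-z_{i-1}|$. Select the $M$ cells of highest score, breaking ties by index. Divide each selected cell into $\lfloor n/(2M)\rfloor$ equal pieces and each other cell into $\lfloor n/(2N)\rfloor$ equal pieces. Then bisect pieces by a fixed rule until there are exactly $n$. All pieces have length at most $C/n$, and those in selected cells have length at most $Cn^{-9/8}$.

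Let $V(z)\supset V$ be the $n$-dimensional space of step functions on these pieces. The map $z\mapsto V(z)$ takes finitely many values, on Borel sets. With $\omega_n$ the volume of the unit ball in $\R^n$, define
\[
\lambda_n(B)=\omega_n^{-1}\int_V\int_{V(z)\ominus V}\one_B(z+y)\,dy\,dz .
\]
By the Pythagorean theorem,
\begin{equation}\label{eq:vol}
\lambda_n(B_\rho(x))=\frac{\omega_{n-N}}{\omega_n}\int_V\big(\rho^2-\norm{z-\Pi x}^2-\dist(x,V(z))^2\big)_+^{(n-N)/2}dz .
\end{equation}
Dropping the distance term gives the upper bound $\rho^n$.

A function $u\in\dom MS$ is piecewise $H^1$ with finitely many jumps. Suppose that $\norm{z-\Pi u}\le1/N$, so that $\norm{z-\Pi u}_\infty\le N^{-1/2}$. The following statements hold as $n\to\infty$, uniformly in such $z$. If the closed cell $I_i$ contains a jump, its score is the size of that jump plus $o(1)$. If none of the closed cells $I_{i-1},I_i,I_{i+1}$ contains a jump, the score of $I_i$ is $o(1)$, and this covers all but a bounded number of cells. Since $M\to\infty$, every cell containing a jump is eventually selected.

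Use the Poincar\'e inequality on the pieces without jumps and the boundedness of $u$ on the others. This gives $\dist(u,V(z))^2\le C_un^{-9/8}$. Put $\rho_1^2=(\rho^2-C_un^{-9/8})_+$ and restrict the integral in \eqref{eq:vol} to $\norm{z-\Pi u}\le1/N$. We find that $\lambda_n(B_\rho(u))$ is at least $\rho_1^n$ times the probability that the first $N$ coordinates of a uniform point in the $n$-ball of radius $\rho_1$ have norm at most $1/N$. The mean square of this norm is at most $N/n$. So the probability is at least $1-N^3/n\ge1-n^{-1/4}$.
\end{proof}

\begin{proof}[Proof of (i) in Theorem \ref{thm:fun}]
Let $\xi_j$ be the Gaussian vectors of Lemma \ref{lem:noise}. For large $j$ and $n=n_j$ put
\[
\pi_j(B)=\int_{B_j(0)}G_{2/\sqrt j}(v)\,\Pro(v+\xi_j\in B)\,\lambda_n(dv).
\]
This is a mixture of Gaussian measures, and it satisfies (a) of Lemma \ref{lem:glue}.

Insert the upper bound in \eqref{eq:noise} with $y=x-v$. Where its indicator is nonzero, we have $\norm{v-x}<r$ and $j^{-1/2}<r$, and hence $G_{2/\sqrt j}(v)\le G_{3r}(x)$. Lemma \ref{lem:mesh} now gives (b).

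In the range of (c) we have $G_{2/\sqrt j}\ge e^{-J(u)}$ on $B_r(u)$, and $B_r(u)\subset B_j(0)$ for large $j$. The lower bounds in \eqref{eq:noise} and Lemma \ref{lem:mesh} give
\[
\pi_j(B_r(u))\ge(1-o(1))\,e^{-J(u)}\big(r^2-1/j-C_u'n^{-9/8}\big)^{n/2}.
\]
The last factor is at least $f_j(r)(1-C_u'n^{-1-1/72})^{n/2}=(1-o(1))f_j(r)$. This proves (c).
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Assume (iv). A prior representing $J$ is given by Theorem \ref{thm:fun}(i) if $J=MS_b$, $d=1$ and $s=0$, and by Theorem \ref{thm:pos} in all other cases. Lemma \ref{lem:map} yields (i) and (iii), and (iii) implies (ii). The remaining implications were proved in Section \ref{sec:neg}.
\end{proof}

\subsection{Besov spaces}

\begin{proof}[Proof of (ii) in Theorem \ref{thm:fun}]
Let $X=\mathcal B^\sigma$. Let $\zeta_l$ be independent and uniformly distributed in the unit balls of the spaces $\Ran\Delta_l$, whose dimensions are at least $n_l/2$. A comparison of volumes gives
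\begin{equation}\label{eq:volcomp}
\Pro(\norm{a\zeta_l-y}<r)\le(r/a)^{n_l/2}\qquad\text{for }a\ge r,\ y\in\Ran\Delta_l .
\end{equation}
Fix $j\ge3$ and put $n=n_j$, $\eta=n^{-3}$ and $L=j^3$. Let $R$ be an independent random variable with $\Pro(R<r)=r^{-n}f_j(r)$ for $r>0$, and set
\[
\xi=(1+\eta)R\,\zeta_L+\sum_{l>L}l^{-1/4}\zeta_l\in X .
\]
Let $\lambda$ be the Lebesgue measure on the $n$-dimensional space $\Ran E_j$, normalized so that the unit ball has mass one. Let $\nu_j$ be the convolution of $\lambda|_{B_j(0)}$ with the law of $\xi$, and put $\pi_j=G_{2/\sqrt j}\,\nu_j$. Then (a) of Lemma \ref{lem:glue} holds. Since the norm is a maximum over blocks,
\[
\nu_j(B_r(x))=\lambda\big(B_r(E_jx)\cap B_j(0)\big)\,\Pro(\norm{\xi-y}<r),\qquad y=x-E_jx .
\]
The first factor is at most $r^n$.

If $4k\le L$, then $L-3j\ge2k$. Applying \eqref{eq:volcomp} in block $L$, we get
\[
\Pro(\norm{\xi-y}<r)\le\Pro(R<r)+(1+\eta)^{-n_L/2}\le r^{-n}f_j(r)+\exp(-n_k^2/4).
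\]
If $4k>L$, we apply \eqref{eq:volcomp} in block $4k$. For small $r$ we have $(4k)^{-1/4}\ge3r$, so the probability is at most $\exp(-n_{4k}/2)$. In both cases $\nu_j(B_r(x))\le f_j(r)+\exp(-n_k^2/4)$. If $f_j(r)>0$, then $G_{2/\sqrt j}\le G_{3r}(x)$ on $B_r(x)$. This proves (b).

Let $u\in\dom J\subset BV$, so that $\norm{\Delta_lu}\le C_u2^{-(1-\sigma)l}$. Let $j$ be large and $r$ in the range of (c). For $l>j$ with $l\ne L$,
\[
\norm{\Delta_l(\xi-u)}\le j^{-3/4}+C_u2^{-(1-\sigma)j}<r .
\]
Moreover $\norm{\Delta_Lu}\le\eta$, so $\norm{\Delta_L(\xi-u)}<r$ whenever $R<r-2\eta$. Hence
\[
\nu_j(B_r(u))\ge r^n\,\Pro(R<r-2\eta)\ge f_j(r-2\eta)=(1-o(1))f_j(r).
\]
Since $G_{2/\sqrt j}\ge e^{-J(u)}$ on $B_r(u)$, (c) follows.
\end{proof}

\begin{remark}\label{rem:samples}
Representing $J$ determines the MAP estimates but says little about samples or CM estimates. The prior \eqref{eq:prior} is equivalent to a Gaussian measure, and we do not claim that its CM estimates preserve edges.

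For signals the two estimates can in fact be prescribed separately. Let $\mu$ be the prior of Theorem \ref{thm:fun}(i), let $\nu$ be any prior on $L^2(\T)$, and let $\nu^{(j)}$ be the convolution of $\nu$ with the law of $\xi_j$. By \eqref{eq:noise} and \eqref{eq:phi2}, $\sup_x\nu^{(j)}(B_r(x))=o(\varphi(r))$. So $(1-\theta)\nu^{(j)}+\theta\mu$ represents $MS_b$ for all $j$ and $0<\theta\le1$. As $j\to\infty$ and $\theta\to0$, these priors converge weakly to $\nu$. Their CM estimates converge as well if $\nu$ has a finite first moment. For example, $\nu$ may be concentrated on piecewise smooth signals.
\end{remark}

\begin{remark}\label{rem:scope}
As Theorem \ref{thm:fun}(ii) shows, the negative results depend on the norm that defines the balls. We have not treated $L^p$ with $p>2$. The proof that (ii) implies (iv) in Theorem \ref{thm:main} uses nonlinear forward maps. Apart from the last assertion of Theorem \ref{thm:neg}, we do not decide whether priors exist below the thresholds when only linear forward maps are considered.
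\end{remark}

\appendix
\section{Technical lemmata}

\subsection{Bumps in negative Sobolev spaces}

For a function $\psi$ supported in $(0,1)^d$ and $i\in\{0,\dots,N-1\}^d$, put $\psi_{N,i}(t)=\psi(Nt-i)$ for $t\in[0,1)^d$.

\begin{lemma}\label{lem:bumps}
Let $s\ge0$. There is a function $\psi$ with compact support in $(0,1)^d$ such that, uniformly in $N$,
\[
\Big\|\sum_ic_i\psi_{N,i}\Big\|_{H^{-s}}^2\asymp N^{-d-2s}\sum_ic_i^2,\qquad
\sum_i\langle x,\psi_{N,i}\rangle_{H^{-s}}^2\le CN^{-d-2s}\norm x_{H^{-s}}^2 .
\]
It can be chosen either smooth or as a finite linear combination of indicators of cubes.
\end{lemma}

\begin{proof}
Fix an integer $q>s$. Start from a nonzero smooth bump or from the indicator of a small cube. Let $\psi$ be its $q$th finite difference in the first variable, with a small step. Then $\psi\ne0$ and $\psi=\partial_1^q\chi$ for some $\chi\in L^2$ with compact support in $(0,1)^d$.

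Write $\psi[c]=\sum_ic_i\psi_{N,i}$ and assume $\sum_i c_i^2=1$. Then $\norm{\psi[c]}_{L^2}\le CN^{-d/2}$. Since $\psi[c]=N^{-q}\partial_1^q(\chi[c])$, also $\norm{\psi[c]}_{H^{-q}}\le CN^{-q-d/2}$. Interpolation gives the upper bound in the first estimate, and the second estimate is its adjoint form.

Choose $\theta\in C_c^\infty((0,1)^d)$ with $\int\psi\theta=1$. Interpolation gives $\norm{\theta[c]}_{H^s}\le CN^{s-d/2}$. The lower bound follows from $N^{-d}=\int\psi[c]\theta[c]\le\norm{\psi[c]}_{H^{-s}}\norm{\theta[c]}_{H^s}$.
\end{proof}

\subsection{Gaussian estimates}

\begin{lemma}\label{lem:phi}
In the notation of Section \ref{sec:pos}, $\varphi(r)\ge\exp(-C2^L)$ for small $r$.
\end{lemma}

\begin{proof}
Since $r^2\asymp2^{(1-\alpha)L}$, there is an integer $c_0=c_0(\alpha)\ge0$ such that $L'=L+c_0$ satisfies $4\sum_{l>L'}2^{(1-\alpha)l}\le r^2/4$. Put $\tau=r/(2\sqrt{N_{L'}})\ge c2^{-\alpha L'/2}$. Consider two independent events. The first is that the first $N_{L'}$ coordinates of $w$ lie in $[-\tau,\tau]$. The second is that $\frac342^l\le|Q_lw|^2\le4\cdot2^l$ for all $l>L'$. On their intersection $\norm w<r$. Moreover $W_j(w)$ increases for $j\ge L'$, so $\Theta(w)\le N_{L'}/4$.

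By \eqref{eq:chi}, the probability of the second event tends to one. A coordinate in block $l\le L'$ has variance $2^{-\alpha l}$, so it lies in $[-\tau,\tau]$ with probability at least $c2^{-\alpha(L'-l)/2}$. The first event therefore has probability at least
\[
\exp\Big(-C\sum_{l\le L'}2^l(1+L'-l)\Big)\ge\exp(-C2^L).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:noise}
Let $n_j=2^j$. There are centered Gaussian vectors $\xi_j\in L^2(\T)$ with $\E\norm{\xi_j}^2\le2/j$ such that, for all $y\in L^2(\T)$ and $0<r\le1$,
\begin{equation}\label{eq:noise}
(1-\delta_j)\one_{\{\norm y^2<r^2-1/j-2n_j^{-3}\}}\le\Pro(\norm{\xi_j-y}<r)\le\one_{\{\norm y^2<r^2-1/j\}}+\delta_k .
\end{equation}
Here $k=\lfloor r^{-2}\rfloor$ and $\delta_j=4\exp(-cn_j^2)$.
\end{lemma}

\begin{proof}
Put $t_l=1/l+n_l^{-3}$. Choose mutually orthogonal subspaces of dimensions $n_l^8$. On them take independent isotropic centered Gaussian vectors $\zeta_l$ with $\E\norm{\zeta_l}^2=t_l-t_{l+1}$. Let $\xi_j=\sum_{l\ge j}\zeta_l$. Its covariance has trace $t_j$ and operator norm at most $n_j^{-8}$.

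Bernstein's inequality for weighted sums of squared Gaussian variables gives $\big|\norm{\xi_j}^2-t_j\big|\le n_j^{-3}/2$ outside an event of probability at most $\delta_j/2$. In that case $\norm{\xi_j}\le2$, so $\norm{\xi_j-y}>1$ if $\norm y>3$. If $\norm y\le3$, the Gaussian tail bound gives $|2\langle\xi_j,y\rangle|\le n_j^{-3}/2$ outside another such event. Then
\[
1/j\le\norm{\xi_j-y}^2-\norm y^2\le1/j+2n_j^{-3}.
\]
This proves \eqref{eq:noise} with $\delta_j$ in place of $\delta_k$, which suffices for $j\ge k$. For $j<k$, let $y'$ be the projection of $y$ onto the closed span of the subspaces with $l\ge k$. Then $\norm{\xi_j-y}\ge\norm{\xi_k-y'}$. Since $r^2\le1/k$, the probability in \eqref{eq:noise} is at most $\delta_k$.
\end{proof}

\end{document}
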